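\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Vectorial improvement of flatness by direct comparison]{Improvement of flatness for the vectorial Bernoulli problem by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-phase free boundary problem; vectorial problem; viscosity solution; maximum principle; improvement of flatness}

\begin{abstract}
We give a short proof of the theorem of De Silva and Tortone \cite{DT} that flat viscosity solutions of the vectorial Bernoulli problem, whose components may change sign, have $C^{1,\alpha}$ free boundaries. The solution is trapped between harmonic barriers built from its own values on a sphere. No Harnack inequality, compactness argument or scalar regularity theorem for free boundaries is used. The proof gives every exponent $\alpha<1$, with constants independent of the number of components.
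\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the free boundary system
\begin{equation}\label{VOP}
\begin{cases}
\Delta U=0 & \text{in $\Omega(U):=\Omega\cap\{|U|>0\}$,}\\
|\nabla |U||=1 & \text{on $F(U):=\Omega\cap\p\Omega(U)$,}
\end{cases}
\end{equation}
for a map $U=(u^1,\ldots,u^m)$ on a domain $\Omega\subset\R^n$, $n\ge2$. When $m=1$ and $U\ge0$, this is the one-phase Bernoulli problem. In that case the regularity of flat free boundaries goes back to Alt and Caffarelli \cite{AC} and, for viscosity solutions, to Caffarelli \cite{C1,C2}. De Silva \cite{D} later gave a proof, related to the small perturbation method of Savin \cite{S}, in which a partial Harnack inequality provides the compactness needed to pass to a linear Neumann problem.

For general $m$, problem \eqref{VOP} comes from the functional
\[
\int_\Omega|\nabla U|^2\,dx+|\Omega(U)|
\]
and from shape optimization for Dirichlet eigenvalues. The first results \cite{CSY,KL1,MTV1} concern situations in which some component has a sign. Without a sign condition, regularity was obtained by Spolaor and Velichkov \cite{SV} in the plane, through an epiperimetric inequality; by Kriventsov and Lin \cite{KL2} for spectral problems, through a Harnack inequality and linearization; and by Mazzoleni, Terracini and Velichkov \cite{MTV2} for minimizers, through NTA geometry and a reduction to the scalar theorem. De Silva and Tortone \cite{DT} then treated all flat viscosity solutions, by carrying the method of \cite{D} over to the system. See \cite{TV} for a survey.

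Our purpose is to give a simpler proof of the theorem of \cite{DT}. We write $\{e_i\}$ and $\{f^i\}$ for the standard bases of $\R^n$ and $\R^m$, $x=(x',x_n)$ for points of $\R^n$, and $B'_r$ for balls in $\R^{n-1}$. The closure of $\Omega(U)$ in $\Omega$ is
\[
D(U):=\Omega(U)\cup F(U).
\]
The notion of solution is that of \cite{DT}.

\begin{defn}\label{sol}
A map $U\in C(\Omega,\R^m)$ is a \emph{viscosity solution} of \eqref{VOP} if it is harmonic in $\Omega(U)$ and the following hold for every $x_0\in F(U)$ and every $\varphi$ of class $C^2$ near $x_0$ with $\varphi(x_0)=0$ and $\nabla\varphi(x_0)\ne0$.
\begin{enumerate}
\item[(i)] If $\varphi\le\langle U,f\rangle$ near $x_0$ for some unit vector $f\in\R^m$, then $|\nabla\varphi(x_0)|\le1$.
\item[(ii)] If $|U|\le\varphi$ in $D(U)$ near $x_0$, then $|\nabla\varphi(x_0)|\ge1$.
\end{enumerate}
\end{defn}

The hypothesis in (ii) is equivalent to $|U|\le\varphi^+$ near $x_0$. This is the usual meaning of contact from above at a free boundary point, and the one used in the proofs of \cite{DT}.

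Given $\eps>0$ and unit vectors $e\in\R^n$, $f\in\R^m$, we call $U$ \emph{$\eps$-flat} in the directions $(e,f)$ if
\begin{equation}\label{flat}
|U-f\langle x,e\rangle^+|\le\eps\quad\text{in $B_1$},\qquad
U\equiv0\quad\text{in $B_1\cap\{\langle x,e\rangle<-\eps\}$}.
\end{equation}
The class of solutions is preserved by translations, by the rescalings $U(\rho x)/\rho$, and by orthogonal maps of $\R^n$ and of $\R^m$. So we may always assume $(e,f)=(e_n,f^1)$.

\begin{thm}\label{main}
Let $0<\alpha<1$. There are $\bar\eps,C>0$, depending only on $n$ and $\alpha$, with the following property. If a viscosity solution $U$ of \eqref{VOP} in $B_1$ is $\eps$-flat in the directions $(e_n,f^1)$ and $\eps\le\bar\eps$, then
\[
F(U)\cap B_{1/2}=\{x\in B_{1/2}:x_n=g(x')\},\qquad \|g\|_{C^{1,\alpha}(B'_{1/2})}\le C\eps.
\]
\end{thm}

For a fixed $\alpha$ this is the main theorem of \cite{DT}, together with an estimate. The proof there first establishes a Harnack inequality up to the free boundary. Iterating it gives compactness of the maps $V=(U-x_nf^1)/\eps$ as $\eps\to0$. The limit is then identified as a viscosity solution of a linear system, and its regularity is transferred back to $U$ by contradiction.

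We replace these steps by one application of the comparison principle to explicit barriers. The point is that no control of the oscillation of $V$ near $F(U)$ is needed. On the upper half of a sphere, $V$ is smooth away from a thin band around the equator. In the band it is merely bounded, but the band has small harmonic measure. We therefore cut off $V$ in the band, reflect, and take the harmonic extension. Adding a multiple of the harmonic measure of the band makes up for the cutoff, and adding a small affine function makes the free boundary inequality strict.

Several ingredients are borrowed. Bounding $u^1$ from below and the subharmonic function $|U|$ from above is the idea of \cite{DT}, and the formulation in terms of $|U|$ originates in \cite{MTV1}. Our reflections encode the linearized system of \cite{DT}, which is Neumann for the first component and Dirichlet for the others, and we choose the new directions as is done there. Sliding a barrier is standard \cite{C2,D}, as is the final iteration. Even reflection and a small tilt in $x_n$ appear in the treatment of the limiting Neumann problem in \cite[Lemma 2.6]{D}. For minimal surfaces, Salib \cite{Sal} replaced compactness by a quantitative harmonic approximation, while keeping the Harnack inequality. What we have not seen elsewhere is the use of the cutoff barriers \eqref{barriers} to dispense with that inequality.

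Section 2 contains the harmonic approximation of flat solutions. In Section 3 we deduce the improvement of flatness and Theorem \ref{main}.

\section{Harmonic approximation}

In this section $U$ is a viscosity solution of \eqref{VOP} in $B_1$, and we set
\[
U=(u,W),\quad u:=u^1,\quad W:=(u^2,\ldots,u^m),\qquad D:=D(U),\qquad B:=B_{1/2}.
\]
If $m=1$, the statements about $W$ are void. A constant is \emph{universal} if it depends only on $n$. The constants denoted by $C$, and those implicit in $O(\cdot)$, are universal unless we say otherwise. We shall prove the following estimate.

\begin{thm}\label{approx}
There is a universal $\eps_0>0$ such that, if $U$ is $\eps$-flat in the directions $(e_n,f^1)$ and $\eps\le\eps_0$, then
\begin{align}
u&\ge x_n+\eps h-C\eps^{9/8} &&\text{in $B_{1/4}$,}\label{A1}\\
|U|&\le x_n+\eps h+C\eps^{9/8} &&\text{in $B_{1/4}\cap D$,}\label{A2}\\
|W-\eps K|&\le C\eps^{9/8} &&\text{in $B_{1/4}\cap D$,}\label{A3}
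\end{align}
for some harmonic map $(h,K)\colon B\to\R\times\R^{m-1}$ with $|(h,K)|\le1$, where $h$ is even and $K$ is odd in $x_n$.
\end{thm}

Besides the maximum principle and the Poisson formula, we use two classical facts about harmonic functions. The first is the interior estimate \cite[Theorem 2.10]{GT}: if $v$ is harmonic in $B_\rho(x)$, then
\begin{equation}\label{interior}
|\nabla^kv(x)|\le C\rho^{-k}\sup_{B_\rho(x)}|v|,\qquad k\le3.
\end{equation}
The second is the Schauder estimate in a ball \cite[Theorems 6.6 and 6.14]{GT}: if $G\in C^3(\overline B)$, the harmonic function $v$ equal to $G$ on $\p B$ belongs to $C^2(\overline B)$, and
\begin{equation}\label{schauder}
\|v\|_{C^2(\overline B)}\le C\|G\|_{C^3(\overline B)}.
\end{equation}
Both hold for vector valued $v$ with constants independent of $m$, as one sees by applying them to $\langle v,f\rangle$ for each unit vector $f$. Recall also that the norm of a harmonic map is subharmonic.

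Two elementary lemmas precede the proof. The first one unpacks the flatness assumption.

\begin{lem}\label{basic}
If $U$ is $\eps$-flat in the directions $(e_n,f^1)$, then:
\begin{enumerate}
\item[(i)] $u\ge x_n-\eps$ and $|W|\le\eps$ in $B_1$;
\item[(ii)] $B_1\cap\{x_n>\eps\}\subset\Omega(U)$, $\ D\subset\{x_n\ge-\eps\}$, and $F(U)\subset\{|x_n|\le\eps\}$;
\item[(iii)] $|U|\le x_n+2\eps$ in $D$, and $|U|\le u+\eps^2/x_n$ in $B_1\cap\{x_n\ge2\eps\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off from \eqref{flat}. In $D$ we have $|U|\le x_n^++\eps\le x_n+2\eps$. If $x_n\ge2\eps$, then $u\ge x_n/2>0$, so $|U|\le u+|W|^2/(2u)\le u+\eps^2/x_n$.
\end{proof}

The second is the comparison principle. It is the only place where the free boundary condition enters.

\begin{lem}\label{comp}
Let $\varphi\in C(\overline B)$ be harmonic in $B$.
\begin{enumerate}
\item[(i)] If $|\nabla\varphi|>1$ on $B\cap F(U)$ and $\varphi\le u$ on $\p B$, then $\varphi\le u$ in $B$.
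\item[(ii)] If $0<|\nabla\varphi|<1$ on $B\cap F(U)$ and $|U|\le\varphi$ on $\p B\cap D$, then $|U|\le\varphi$ in $B\cap D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $t:=\max_{\overline B}(\varphi-u)>0$. The function $u$ is harmonic in $\Omega(U)$ and vanishes in the open set $B\setminus D$, so $\varphi-u$ is harmonic in $B\setminus F(U)$. By the maximum principle, the value $t$ is attained at some $x_0\in B\cap F(U)$. Then $\varphi-t$ violates Definition \ref{sol}(i) at $x_0$, with $f=f^1$.

(ii) Suppose that $t:=\max_{\overline B\cap D}(|U|-\varphi)>0$. Since $|U|-\varphi$ is subharmonic in $B\cap\Omega(U)$, the value $t$ is attained at some $x_0\in B\cap F(U)$. Then $\varphi+t$ violates Definition \ref{sol}(ii) at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Put $\delta:=\eps^{1/8}$. We take $\eps_0$ small; in particular $2\eps\le\delta\le1/8$.

\medskip
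{\it Step 1 -- The harmonic functions.} Fix an even function $\eta\in C^\infty(\R,[0,1])$ with $\eta=1$ on $[-1,1]$ and $\eta=0$ outside $[-2,2]$. Define
\[
V:=\frac{U-x_nf^1}{\eps}\quad\text{in $B_1$},\qquad
G:=\big(1-\eta(x_n/\delta)\big)V\quad\text{in $\overline B\cap\{x_n\ge0\}$}.
\]
Extend $G$ to $\overline B$ by reflecting its first component evenly, and the other components oddly, across $\{x_n=0\}$. Note that $G=0$ where $|x_n|\le\delta$. If $x\in\overline B$ and $x_n\ge\delta$, then $V$ is harmonic with $|V|\le1$ in $B_{\delta/2}(x)$, by \eqref{flat} and Lemma \ref{basic}(ii). Thus \eqref{interior} gives $|\nabla^kV(x)|\le C\delta^{-k}$ for $k\le3$. It follows that $G$ is smooth, $|G|\le1$, and $\|G\|_{C^3(\overline B)}\le C\delta^{-3}$.

Let $(h,K)$ and $\chi$ be harmonic in $B$, with
\[
(h,K)=G,\qquad \chi=\eta(x_n/\delta)\qquad\text{on $\p B$}.
\]
Then $|(h,K)|\le1$ and $0\le\chi\le1$. By uniqueness, $h$ and $\chi$ are even in $x_n$ and $K$ is odd. By \eqref{schauder},
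\begin{equation}\label{C2}
\|(h,K)\|_{C^2(\overline B)}+\|\chi\|_{C^2(\overline B)}\le C\delta^{-3}.
\end{equation}
The functions $\p_nh$, $\p_n\chi$ and $K$ vanish on $\{x_n=0\}$, while $|x_n|\le\eps=\delta^8$ on $F(U)$. Hence
\begin{equation}\label{onF}
|\p_nh|+|\p_n\chi|+|K|\le C\delta^5\qquad\text{on $B\cap F(U)$}.
\end{equation}
Finally, the boundary values of $\chi$ are supported in a band of area at most $C\delta$, so the Poisson formula gives
\begin{equation}\label{small}
\chi\le C\delta\qquad\text{in $B_{1/4}$}.
\end{equation}

\medskip
{\it Step 2 -- The barriers.} Consider the harmonic functions
\begin{equation}\label{barriers}
\psi:=2\chi+\delta(2-x_n),\qquad \varphi_\pm:=x_n+\eps(h\pm\psi),
\end{equation}
and observe that $\psi\ge2\chi+\delta$ in $\overline B$. By \eqref{C2} and \eqref{onF}, on $B\cap F(U)$ we have
\[
\p_n(h\pm\psi)=\mp\delta+O(\delta^5),\qquad \eps|\nabla(h\pm\psi)|^2\le C\delta^2,
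\]
and therefore
\[
|\nabla\varphi_\pm|^2=1+2\eps\,\p_n(h\pm\psi)+\eps^2|\nabla(h\pm\psi)|^2=1\mp2\eps\delta+O(\eps\delta^2).
\]
For $\eps_0$ small this yields
\begin{equation}\label{slope}
0<|\nabla\varphi_+|<1<|\nabla\varphi_-|\qquad\text{on $B\cap F(U)$}.
\end{equation}

\medskip
{\it Step 3 -- Comparison.} We claim that
\begin{equation}\label{trap}
\varphi_-\le u\quad\text{in $B$},\qquad
|U|\le\varphi_+\ \text{ and }\ |W-\eps K|\le\eps\psi\quad\text{in $B\cap D$}.
\end{equation}
This proves the theorem, because $\eps\psi\le C\eps\delta=C\eps^{9/8}$ in $B_{1/4}$ by \eqref{small}.

Let $S:=\p B\cap\{x_n\ge-\delta\}$, a set containing $\p B\cap D$. On $S$ we have $(h,K)=(1-\chi)V$, both sides being zero where $|x_n|\le\delta$. In other words,
\begin{equation}\label{onS}
x_n+\eps h=(1-\chi)u+\chi x_n,\qquad W-\eps K=\chi W\qquad\text{on $S$}.
\end{equation}

By \eqref{onS} and Lemma \ref{basic}(i),
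\[
\varphi_-\le(1-\chi)u+\chi(x_n-2\eps)\le u\qquad\text{on $S$}.
\]
On $\p B\setminus S$ we have $\varphi_-\le-\delta+\eps<0=u$. The first inequality in \eqref{trap} now follows from \eqref{slope} and Lemma \ref{comp}(i).

Next, at the points of $S$ where $\chi<1$ we have $x_n>\delta$, so that $|U|\le u+\eps^2/\delta\le u+\eps\delta$ by Lemma \ref{basic}(iii). Since also $|U|\le x_n+2\eps$ in $D$, we obtain from \eqref{onS}
\[
|U|\le(1-\chi)(u+\eps\delta)+\chi(x_n+2\eps)\le\varphi_+\qquad\text{on $\p B\cap D$}.
\]
The second inequality follows from \eqref{slope} and Lemma \ref{comp}(ii).

Lastly, $|W-\eps K|-\eps\psi$ is subharmonic in $B\cap\Omega(U)$. It is nonpositive on $\p B\cap D$, where $|W-\eps K|=\chi|W|\le\eps\chi$. It is also nonpositive on $B\cap F(U)$, where $W=0$ and $|K|\le C\delta^5\le\delta$. The maximum principle gives the third inequality.
\end{proof}

\section{The improvement of flatness}

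The improvement of flatness is obtained from Theorem \ref{approx} by expanding $h$ and $K$ at the origin.

\begin{lem}[Improvement of flatness]\label{IOF}
Let $U$ be a viscosity solution of \eqref{VOP} in $B_1$ with $0\in F(U)$. Assume that $U$ is $\eps$-flat in the directions $(e,f)$, with $\eps\le\eps_0$. Then there are unit vectors $\nu\in\R^n$ and $\bar f\in\R^m$, with $|\nu-e|+|\bar f-f|\le C\eps$, such that for all $0<r\le1/4$,
\[
|U-\bar f\langle x,\nu\rangle^+|\le\tau\quad\text{in $B_r$},\qquad
U\equiv0\quad\text{in $B_r\cap\{\langle x,\nu\rangle<-\tau\}$}.
\]
Here $\tau:=C_1\eps(r^2+\eps^{1/8})$, and $C_1$ is universal.
\end{lem}

\begin{proof}
Assume $(e,f)=(e_n,f^1)$, and take $h,K$ from Theorem \ref{approx}. Evaluating \eqref{A1} and \eqref{A2} at $0\in F(U)$ gives $|h(0)|\le C\eps^{1/8}$. Set $a:=\nabla h(0)$ and $b:=\p_nK(0)$. By symmetry, $a_n=0$ and $K(x',0)=0$. Hence \eqref{interior} and Taylor's formula give $|a|+|b|\le C$ and
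\begin{equation}\label{taylor}
|h-\langle a,x\rangle|+|K-x_nb|\le C(r^2+\eps^{1/8})\qquad\text{in $B_r$}.
\end{equation}
Define
\[
\nu:=\frac{e_n+\eps a}{\sqrt{1+\eps^2|a|^2}},\qquad
\bar f:=\frac{(1,\eps b)}{\sqrt{1+\eps^2|b|^2}},\qquad
\ell(x):=\langle x,\nu\rangle.
\]
Then $\nu$ and $\bar f$ are unit vectors within $C\eps$ of $e_n$ and $f^1$, and in $B_1$
\[
\ell=x_n+\eps\langle a,x\rangle+O(\eps^2),\qquad
\bar f\ell=\big(x_n+\eps\langle a,x\rangle,\ \eps x_nb\big)+O(\eps^2).
\]
Combine this with \eqref{taylor}, \eqref{A1}--\eqref{A3} and $u\le|U|$. For $C_1$ large we get
\[
u\ge\ell-\tau\quad\text{in $B_r$},\qquad
|U|\le\ell+\tau\ \text{ and }\ |U-\bar f\ell|\le\tau\quad\text{in $B_r\cap D$}.
\]
The second of these inequalities shows that $D$ does not meet $B_r\cap\{\ell<-\tau\}$, so $U$ vanishes there. It remains to check that $|U-\bar f\ell^+|\le\tau$ in $B_r$. On $D\cap\{\ell\ge0\}$ this is the third inequality, and on $D\cap\{\ell<0\}$ it follows from the second. Outside $D$ we have $U=0$, and the first inequality gives $\ell^+\le\tau$.
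\end{proof}

We finish with the usual iteration, which we include for completeness.

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, constants may also depend on $\alpha$.

\medskip
{\it Step 1 -- Iteration.} Fix $r\le1/4$, and then $\eps_1\le\eps_0$, so that $C_1r^2$ and $C_1\eps_1^{1/8}$ are both at most $r^{1+\alpha}/2$. Suppose that a solution $\widetilde U$ with $0\in F(\widetilde U)$ is $\sigma$-flat, where $\sigma\le\eps_1$. By Lemma \ref{IOF}, $\widetilde U(rx)/r$ is then $r^\alpha\sigma$-flat, in directions that differ from the previous ones by at most $C\sigma$.

Let $\bar\eps\le\eps_1/8$ and $z\in F(U)\cap B_{3/4}$. Since $|z_n|\le\eps$, the solution $4U(z+x/4)$ is $8\eps$-flat in the directions $(e_n,f^1)$. Put $\rho_k:=r^k/4$. By induction, $U(z+\rho_kx)/\rho_k$ is $8\eps r^{k\alpha}$-flat in some directions $(\nu^k,\bar f^k)$, where $\nu^0=e_n$ and $|\nu^{k+1}-\nu^k|\le C\eps r^{k\alpha}$. Hence $\nu^k$ converges to a unit vector $\nu=\nu(z)$, and $|\nu^k-\nu|\le C\eps r^{k\alpha}$.

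Let $y\in F(U)$. If $\rho_{k+1}\le|y-z|<\rho_k$, then $|\langle y-z,\nu^k\rangle|\le8\eps r^{k\alpha}\rho_k$ by Lemma \ref{basic}(ii), and so
\[
|\langle y-z,\nu\rangle|\le C\eps|y-z|^{1+\alpha}.
\]
The same bound holds if $|y-z|\ge1/4$, because $|y_n-z_n|\le2\eps$ and $|\nu-e_n|\le C\eps$. For $\bar\eps$ small we have $\nu_n\ge1/2$. Setting $p(z):=-\nu'/\nu_n$, we conclude that
\begin{equation}\label{tangent}
|p(z)|\le C\eps,\qquad |y_n-z_n-\langle p(z),y'-z'\rangle|\le C\eps|y-z|^{1+\alpha}
\end{equation}
for all $z\in F(U)\cap B_{3/4}$ and $y\in F(U)$.

\medskip
{\it Step 2 -- The graph.} For such $y$ and $z$, \eqref{tangent} gives $|y_n-z_n|\le C\eps|y-z|$. Thus, for $\bar\eps$ small,
\begin{equation}\label{lip}
|y-z|\le2|y'-z'|.
\end{equation}
If $|x'|<2/3$, the segment from $(x',-2\eps)\notin D$ to $(x',2\eps)\in\Omega(U)$ lies in $B_{3/4}$ and contains a point $(x',g(x'))$ of $F(U)$. By \eqref{lip}, no other point of $F(U)$ projects to $x'$. So $F(U)\cap\{|x'|<2/3\}$ is the graph of $g$, and $|g|\le\eps$. By \eqref{tangent} and \eqref{lip}, $g$ is differentiable, $|\nabla g|\le C\eps$, and the first order Taylor polynomial $T_{z'}$ of $g$ at $z'$ satisfies
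\[
|g(x')-T_{z'}(x')|\le C\eps|x'-z'|^{1+\alpha},\qquad x',z'\in B'_{2/3}.
\]
Take $y',z'\in B'_{1/2}$ at distance $d>0$. If $d\le1/8$, then the affine function $T_{y'}-T_{z'}$ is bounded by $C\eps d^{1+\alpha}$ in $B'_d(z')\subset B'_{2/3}$, and hence
\[
|\nabla g(y')-\nabla g(z')|\le C\eps d^\alpha.
\]
If $d>1/8$, this inequality follows from $|\nabla g|\le C\eps$. Therefore $\|g\|_{C^{1,\alpha}(B'_{1/2})}\le C\eps$.
\end{proof}

\end{document}
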